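\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\cpx}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}[1]{{\mathbb{P}^{#1}}}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ho}{H}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{{\bf Definition}}

\begin{document}

\title{Incompleteness of the ADHM construction for complex instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

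\begin{abstract}
We prove that there are smooth anti-self-dual $SL(2,\cpx)$-connections on the four-sphere which do not come from the ADHM construction. More precisely, for every $k\geq0$ and every sufficiently large $c$ there is a stable rank $2$ bundle $E$ on $\p3$, with $c_1=0$ and $c_2=c$, which is trivial on all twistor lines and has $h^1(E(-2))=2k$. Odd values do not occur. Along the way we show that every $SL(2,\cpx)$-connection on the trivial bundle is a limit of anti-self-dual ones.
\end{abstract}

\maketitle


\section{Introduction}

The classification of instantons on $S^4$ by Atiyah, Drinfeld, Hitchin and Manin \cite{ADHM} rests on two facts. First, an anti-self-dual connection pulls back to a holomorphic bundle $E$ on $\p3$ which is trivial on the fibers of the twistor map $\p3\to S^4$ \cite{AW}. Second, this bundle satisfies
\begin{equation}\label{equvan}
\ho^1(E(-2))=0.
\end{equation}
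It then follows that $E$ is the cohomology of a linear monad
\begin{equation}\label{equmon}
\oh_{\p3}(-1)^{\oplus c}\longrightarrow\oh_{\p3}^{\oplus 2c+{\rm rk}\,E}\longrightarrow\oh_{\p3}(1)^{\oplus c},
\end{equation}
so that the connection is described by matrices subject to quadratic equations.

The first fact holds for complex structure groups as well. The known proofs of the second use a Hermitian metric preserved by the connection. When algebraic geometers dropped the reality conditions, they kept (\ref{equvan}) as a part of the definition of an instanton bundle. This is the setting of the complex ADHM equations of Donaldson \cite{D1} and of Frenkel and Jardim \cite{FJ}, of their study by Hauzer and Langer \cite{HL}, and of the work of Henni, Jardim and Martins \cite{HJM}, who extended the construction to projective varieties containing a line.

The differential equation has its own complexification, namely, the anti-self-dual connections with group $SL(2,\cpx)$, which we call \emph{complex instantons}. Non-Hermitian connections of this kind were studied by Kaledin and Verbitsky \cite{KV} and by Jardim and Verbitsky \cite{JV1,JV2}. It is natural to ask whether the theorem of \cite{ADHM} survives, that is, whether every complex instanton on $S^4$ comes from a solution of the complex ADHM equations. A bijection between such connections and the instanton bundles which are trivial on all twistor lines is asserted in \cite[Sec. 1.5]{JV2}.

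The goal of this paper is to show that the answer is negative, and to find all the values taken by $h^1(E(-2))$. We prove in Theorem \ref{thmmain} that for every $k\geq0$ and every sufficiently large $c$ there is a complex instanton of charge $c$ with $h^1(E(-2))=2k$. So the only part of (\ref{equvan}) which holds in general is the topological one, due to Atiyah and Rees \cite{AR}, that this number is even. Moreover, our examples can be deformed to $SU(2)$-instantons through complex instantons.

The construction follows the idea of Taubes \cite{T1,T2} of cancelling the self-dual curvature of a given connection $B$ by gluing in many small instantons; see also \cite{D2}. We also borrow from him the use of a norm defined by the Green function. His linear estimates depend on the positivity of the covariant Laplacian, which is the very property that we wish to violate. So we replace positivity by a computation of the limit of the Laplacian as the number of small instantons grows. These act as obstacles of critical size, and they leave behind a potential $V$, as in the theory of Cioranescu and Murat \cite{CM}. The point is that $V$ needs to be only as large as the curvature of $B$, whereas a Hermitian $B$ contributes the negative term $-|B|^2$. Hence the limit operator may have a large kernel. We carry this kernel over to true solutions by a transversality argument of the kind used by Colin de Verdi\`ere \cite{CV} for multiple eigenvalues.

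Section \ref{seccpx} collects the facts we need on the twistor transform and on charge one. Approximate solutions are built in Section \ref{secapp}, the limit operator is found in Section \ref{seclim}, and exact solutions are obtained in Section \ref{secexa}. A byproduct is Corollary \ref{corden}, the density of complex instantons among all connections. The main theorem closes the paper. Our method gives no explicit bound on the charge, and it does not address the questions raised in \cite{HJM} about the components of the ADHM variety itself.


\section{Complex Instantons}
\label{seccpx}

Write $S^4=\hh\cup\{\infty\}$ and $r=|x|$ for $x\in\hh$, and identify ${\rm Im}\,\hh$ with $\fsu(2)\subset\fsl(2,\cpx)$. We orient $S^4$ so that the $\fsu(2)$-valued form
$$
\varpi:=\tfrac12\,d\bar x\wedge dx
$$
is self-dual. All Laplacians have the sign of $-\sum\partial_k^2$.

Let $v$ be the Newton potential of a smooth radial function on $\hh$ which is nonnegative and supported in $\{4<r<5\}$, normalized by $v=1$ on $\{r\leq4\}$. We use the metric $v^2|dx|^2$. It extends to $S^4$, it is conformal to the round metric, it is Euclidean on $\{r\leq4\}$, and its scalar curvature $R$ is nonnegative and not identically zero.


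\subsection{The twistor transform}

For a connection $A$, not necessarily unitary, set
$$
\Delta_A:=-\tr\nabla^A\nabla^A,\qquad d_A^*:=-\sum_k\iota_k\nabla^A_k,\qquad \square_A:=\Delta_A+R/6,
$$
where $k$ runs over an orthonormal frame. No complex conjugation is involved in these definitions. The self-dual part of the curvature is denoted by $F_A^+$.

\begin{definition}
A \emph{complex instanton of charge $c$} is a smooth $SL(2,\cpx)$-connection $A$ with $F_A^+=0$ on a rank $2$ bundle over $S^4$ whose second Chern number is $c$.
\end{definition}

We use the following facts, see \cite{AW,AHS} for (i) and \cite{Hi,EPW} for (ii). They do not require a Hermitian structure.
\begin{itemize}
\item[(i)] Pulling back by the twistor map gives a 1-1 correspondence between isomorphism classes of complex instantons $A$ of charge $c$ and of holomorphic rank $2$ bundles $E$ on $\p3$, with $c_1=0$ and $c_2=c$, which are trivial on every twistor line. We call $E$ the \emph{twistor bundle} of $A$.
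\item[(ii)] $\ho^0(E)$ is the space of parallel sections of $A$, and
\begin{equation}\label{equpen}
\ho^1(E(-2))\simeq\ker\square_A.
\end{equation}
\end{itemize}

\begin{proposition}\label{prppar}
Let $E$ be the twistor bundle of a complex instanton of charge $c>0$. Then $E$ is stable and $h^1(E(-2))$ is even.
\end{proposition}

\begin{proof}
A nonzero parallel section has no zeros, which forces $c=0$. So $\ho^0(E)=0$ and $E$ is stable. By \cite{AR}, the parity of $h^0(E(-2))+h^1(E(-2))$ depends only on the topological type of $E$. This is the type of the twistor bundle of an $SU(2)$-instanton of charge $c$, for which both groups vanish.
\end{proof}


\subsection{Charge one}

Set $g:=x/r$ and $\theta:=g^{-1}dg=r^{-2}\iota_x\varpi$. Then $d\theta=-\theta\wedge\theta$, $\theta(\partial_r)=0$ and $d^*\theta=0$. In the representation $S^m\cpx^2$ one has
\begin{equation}\label{equcas}
-\sum_k\theta_k^2=m(m+2)\,r^{-2}.
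\end{equation}
On $\hh$ we have $r^{-2}\theta=\frac12d^*(r^{-2}\varpi)$ and $\Delta r^{-2}=4\pi^2\delta_0$, while $2d^+d^*=\Delta$ on self-dual forms. Therefore, as distributions,
\begin{equation}\label{equdel}
d^+(r^{-2}\theta)=\pi^2\delta_0\,\varpi.
\end{equation}

Now take $z\in\cpx$ with positive real part, and set
$$
f_z:=\frac{z}{r^2+z},\qquad w_z:=\frac{r^m}{(r^2+z)^{m/2}}.
$$

\begin{lemma}\label{lemone}
The following hold:
\begin{itemize}
\item[(i)] $d+f_z\theta$ is anti-self-dual on $\hh\setminus\{0\}$;
\item[(ii)] $\Delta w_z+m(m+2)r^{-2}f_z^2w_z=0$ on $\hh\setminus\{0\}$;
\item[(iii)] after the gauge transformation $u\mapsto gu$, the connection $d+f_z\theta$ is smooth at the origin, and so is $w_z\psi$ for every smooth $S^m\cpx^2$-valued function $\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f=f_z$ and $w=w_z$. Then $rf'=-2f(1-f)$ and $rw'=mfw$. The curvature is $df\wedge\theta+f(1-f)d\theta$, and (\ref{equdel}) gives $d^+\theta=2r^{-1}(dr\wedge\theta)^+$ away from the origin. This proves (i). For (ii), compute
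$$
-r^2\Delta w=r(rw')'+2rw'=m(m+2)f^2w.
$$
Finally, the transformed connection form is $-{\rm Im}(dx\,\bar x)/(r^2+z)$, and $r^mS^m(g)$ is a polynomial in $x$, so (iii) holds.
\end{proof}

For real $z$ this is the basic instanton of charge one and size $\sqrt z$.


\section{Approximate Solutions}
\label{secapp}


\subsection{The data}

We make some choices once and for all. Let $\chi$ be a smooth radial function with $0\leq\chi\leq1$, which equals $1$ on $\{r\leq2\}$ and is positive exactly on $\{r<3\}$.

Let $h_1,\dots,h_{12}\in SU(2)$ lift the rotations of a regular tetrahedron, and set $h_0:=1$ and $\varpi_\alpha:=\Ad(h_\alpha)\varpi$. The tetrahedral group acts irreducibly on $\fsl(2,\cpx)$. Hence $\varpi_1,\dots,\varpi_{12}$ span $\Lambda^+\otimes\fsl(2,\cpx)$ and their sum is zero. So we may fix linear forms $\ell_1,\dots,\ell_{12}$ on this space with
$$
\pi^2\sum_{\alpha=1}^{12}\ell_\alpha(F)\varpi_\alpha=F,\qquad\sum_{\alpha=1}^{12}\ell_\alpha=0.
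$$

Fix distinct points $p_0,\dots,p_{12}\in(0,1)^4$, and $r_0>0$ such that the closed balls of radius $r_0$ about all points of the sets $p_\alpha+\Z^4$ are disjoint. Let $\beta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,r_0/2]$ and to $0$ on $[r_0,\infty)$.

We write $C_0$ for constants which depend only on these choices. The number $\kappa>0$ below is a small constant of the same kind. We will ask it to be small a finite number of times.

\begin{definition}
Let $K>0$. A \emph{$K$-admissible datum} is a pair $(B,\tau)$, where $B$ is a smooth $\fsl(2,\cpx)$-valued $1$-form and $\tau$ is a smooth complex function, both supported in $\{r<2\}$, such that
$$
|\tau|+|F_B^+|<\kappa K.
$$
Its \emph{densities} and its \emph{potential} are
$$
\rho_\alpha:=K\chi+\tau+\ell_\alpha(F_B^+)\quad(1\leq\alpha\leq12),\qquad V:=24\pi^2(K\chi+\tau).
$$
\end{definition}

Note that $|\rho_\alpha-K\chi|\leq C_0\kappa K\chi$ and
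\begin{equation}\label{equrho}
\pi^2\sum\rho_\alpha\varpi_\alpha=F_B^+,\qquad 2\pi^2\sum\rho_\alpha=V.
\end{equation}

Until the end of Section \ref{secexa} we fix $K$ and a family $(B_s,\tau_s)$ of $K$-admissible data, continuous in the $C^\infty$ topology, with $s$ in a compact metric space $\Sigma$. The index $s$ is usually omitted. Constants denoted by $C$, and those implied by $O(\cdot)$, may depend on $K$ and on the family. They do not depend on $s$, nor on the small number $\eps$ and the set of centers chosen below.


\subsection{The glued connection}

For $1\leq\alpha\leq12$, the \emph{centers of type $\alpha$} are all the points $x_i$ of $\eps(p_\alpha+\Z^4)$ which lie in $\{r<3\}$. For these we set
$$
\lambda_i^2:=\eps^4K\chi(x_i),\qquad z_i:=\eps^4\rho_\alpha(x_i).
$$
In order to adjust the charge, we also take an arbitrary subset of $\eps(p_0+\Z^4)\cap\{r<3\}$ as \emph{centers of type $0$}, with $z_i=\lambda_i^2:=\eps^5$. In all cases $0<\lambda_i\leq C\eps^2$ and, for $\kappa$ small,
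$$
|z_i-\lambda_i^2|\leq C_0\kappa\lambda_i^2\leq\lambda_i^2/2.
$$

For a center $x_i$ of type $\alpha$, let $r_i:=|x-x_i|$ and $\beta_i:=\beta(r_i/\eps)$, and let $\theta_i$ be the translate of $\Ad(h_\alpha)\theta$ to $x_i$. The balls $U_i:=\{r_i\leq r_0\eps\}$ are disjoint. Set
$$
\fa:=\sum_i\beta_if_{z_i}(r_i)\theta_i,\qquad\fa^0:=\sum_i\beta_if_{\lambda_i^2}(r_i)\theta_i.
$$
By Lemma \ref{lemone}.(iii) these are smooth connections on one and the same Hermitian bundle $\cale$ over $S^4$. This bundle is trivialized away from the centers, and we always write sections and connections in this trivialization. Its second Chern number is the number of centers. The connection $\fa^0$ is unitary, and we denote its covariant derivative simply by $\nabla$. Neither $\cale$ nor $\nabla$ depends on $s$.

Let $\Psi_\alpha$ be the $\Z^4$-periodic self-dual form obtained by placing a copy of
$$
\Ad(h_\alpha)\big(d\beta(r)\wedge r^{-2}\theta\big)^+
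$$
at each point of $p_\alpha+\Z^4$. The distribution $d^+(\beta r^{-2}\theta)$ has integral zero, so by (\ref{equdel}) the mean value of $\Psi_\alpha$ is $-\pi^2\varpi_\alpha$. Hodge theory on the torus then gives a smooth periodic $\fsu(2)$-valued $1$-form $\Xi_\alpha$ with
$$
d^+\Xi_\alpha=-\Psi_\alpha-\pi^2\varpi_\alpha.
$$
We write $\Xi_\alpha(x/\eps)$ for the form whose coefficients are those of $\Xi_\alpha$ evaluated at $x/\eps$, and likewise for $\Psi_\alpha$. Finally, set
$$
b:=\eps\sum_{\alpha=1}^{12}\rho_\alpha(x)\,\Xi_\alpha(x/\eps),\qquad\eta:=1-\sum_i\beta(r_i/\lambda_i),
$$
and define two smooth connections on $\cale$ by
$$
A:=\fa+\eta(B+b),\qquad A':=\fa+\eta B'.
$$
Here $B':=-B^\dagger$, and the dagger is the conjugate transpose. The connection $A$ is our approximate solution, while $A'$ will be used to correct it.


\subsection{Weights and the error term}

Define two functions $\gamma\leq\nu$ which vanish outside $\bigcup U_i$ and are given on $U_i$ by
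$$
\nu:=\frac{\lambda_i^2}{r_i(r_i^2+\lambda_i^2)},\qquad\gamma:=\frac{\lambda_i^2}{(r_i^2+\lambda_i^2)^{3/2}}.
$$
It is immediate from the definitions that
\begin{equation}\label{equptw}
|\fa|+|\fa^0|+|d\eta|+(1-\eta)\leq C\nu,\qquad|\fa-\fa^0|\leq C_0\kappa\gamma.
\end{equation}

For $\mu\geq1$, let $G_\mu(x,y)$ be the Green function of $\Delta+\mu^2$ on functions on $S^4$. It satisfies $0<G_\mu\leq G_1\leq C_0\,d(x,y)^{-2}$, and it tends to zero as $\mu\to\infty$, uniformly away from the diagonal. For a section $q$ of a Hermitian bundle, set
$$
[q]_\mu:=\sup_x\int G_\mu(x,y)|q(y)|\,dy,\qquad[q]:=[q]_1.
$$
Then $[1]_\mu=\mu^{-2}$, and $[q_1q_2]_\mu^2\leq[q_1^2]_\mu[q_2^2]_\mu$ for functions $q_1,q_2$. For fixed $\mu$ the norms $[\,\cdot\,]_\mu$ and $[\,\cdot\,]$ are equivalent. Also
$$
C_0^{-1}\|q\|_{L^1}\leq[q]\leq C_0\|q\|_{L^3}.
$$

\begin{lemma}\label{lemwei}
The following hold:
\begin{itemize}
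\item[(i)] $[\nu]\leq C\eps$ and $\|\nu\|_{L^2}\leq C$;
\item[(ii)] $[\gamma^2]_\mu\leq C_0$ if $\mu$ is large and $\eps$ is small in terms of $K$. In particular, $[\gamma^2]\leq C$.
\end{itemize}
\end{lemma}

\begin{proof}
Integration in polar coordinates gives
$$
\int_{U_i}\nu\leq C_0\lambda_i^2\eps\leq C\eps^5,\qquad\int_{U_i}\gamma^2\leq\int_{U_i}\nu^2\leq C_0\lambda_i^2\leq C\eps^4.
$$
There are $O(\eps^{-4})$ centers, so $\|\nu\|_{L^2}\leq C$. Rescaling by $\lambda_i$, we also get for every $x$
$$
\int_{U_i}\frac{\nu(y)\,dy}{d(x,y)^2}\leq C_0\lambda_i,\qquad\int_{U_i}\frac{\gamma(y)^2\,dy}{d(x,y)^2}\leq C_0.
$$
We use these two bounds for the centers with $d(x,x_i)\leq2\eps$, whose number is at most $C_0$. For the other centers, $d(x,y)\geq d(x,x_i)/2$ on $U_i$, and
$$
\sum_{2\eps<d(x,x_i)\leq\delta}\frac{\eps^4}{d(x,x_i)^2}\leq C_0\delta^2
$$
for all $\delta>0$. Taking $\delta$ to be the diameter of $S^4$ proves (i). Similarly, for $\delta\geq2\eps$,
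$$
[\gamma^2]_\mu\leq C_0+C\delta^2+C\sup_{d(x,y)\geq\delta/2}G_\mu(x,y),
$$
where $C$ depends only on $K$. We get (ii) by choosing first $\delta$ and then $\mu$.
\end{proof}

\begin{proposition}\label{prperr}
The following hold:
\begin{itemize}
\item[(i)] $|F_\fa^+|\leq C$, and $F_\fa^++F_B^+\to0$ as distributions when $\eps\to0$, uniformly in $s$;
\item[(ii)] $[F_A^+]\leq C\eps$ and $|F_{A'}^+|\leq C(1+\nu)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lemone}.(i), on $U_i$ we have
$$
F_\fa^+=f_{z_i}(d\beta_i\wedge\theta_i)^++(\beta_i^2-\beta_i)f_{z_i}^2(\theta_i\wedge\theta_i)^+.
$$
This vanishes unless $r_i\geq r_0\eps/2$, and there $f_{z_i}=z_ir_i^{-2}+O(\eps^4)$. The densities vary by $O(\eps)$ on a ball of radius $\eps$, and centers of type $0$ contribute $O(\eps)$. Hence
$$
F_\fa^+=\sum_{\alpha=1}^{12}\rho_\alpha(x)\Psi_\alpha(x/\eps)+O(\eps).
$$
Now (i) follows from the mean value of $\Psi_\alpha$ and (\ref{equrho}). Next,
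$$
d^+b=-\sum\rho_\alpha(x)\big(\Psi_\alpha(x/\eps)+\pi^2\varpi_\alpha\big)+O(\eps)=-F_\fa^+-F_B^++O(\eps).
$$
Since $|b|\leq C\eps$, the bounds (\ref{equptw}) give
$$
F_A^+=F_\fa^++F_B^++d^+b+O(\eps+\nu)=O(\eps+\nu),
$$
and also $F_{A'}^+=F_\fa^++O(1+\nu)$. So (ii) follows from Lemma \ref{lemwei}.
\end{proof}


\section{The Limit Operator}
\label{seclim}

We will deal with operators on two bundles: $\cale$, for which we set $m:=1$, and $\Lambda^+\otimes\fsl(\cale)=\Lambda^+\otimes S^2\cale$, for which we set $m:=2$. The \emph{untwisted bundle} is $\cpx^2$ in the first case and $\Lambda^+\otimes\fsl(2,\cpx)$ in the second. We write $\partial$ and $\Delta$ for its Levi-Civita connection and rough Laplacian.

\begin{definition}
A family of operators with smooth coefficients
$$
L=\Delta_\fa+P\cdot\nabla^\fa+Z,
$$
depending on $s$, on $\eps$ and on the centers, is \emph{controlled} if the following hold:
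\begin{itemize}
\item[(i)] $|P|\leq C$ and $|Z|\leq C(1+\nu)$;
\item[(ii)] there are smooth $P_s^0$ and $Z_s^0$, continuous in $s$, such that $P\to P^0_{s_\infty}$ in $L^2$ and $Z\to Z^0_{s_\infty}$ as distributions, whenever $\eps\to0$ and $s\to s_\infty$.
\end{itemize}
Its \emph{limit} is the family of operators on the untwisted bundle given by
$$
L^0:=\Delta+mV+P^0\cdot\partial+Z^0.
$$
\end{definition}

The term $mV$ will be justified by Proposition \ref{prplim}. First we give the two examples we need.

\begin{lemma}\label{lemexa}
The following hold:
\begin{itemize}
\item[(i)] $\square_A$ is controlled, and its limit is $\square_B+V$;
\item[(ii)] $2d_A^+d_{A'}^*$ is controlled, and its limit is injective for every $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $Q:=\eta(B+b)$ and $Q':=\eta B'$. These forms are bounded, they converge in $L^2$ to $B$ and $B'$, and their derivatives are $O(1+\nu)$. Moreover, $\nabla^\fa Q-\partial Q$ and $\nabla^\fa Q'-\partial Q'$ are $O(\nu)$, so they tend to zero in $L^1$. Then (i) follows from
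$$
\Delta_A=\Delta_\fa-2Q\cdot\nabla^\fa+d_\fa^*Q-Q\cdot Q.
$$

The Weitzenb\"ock formula, which is an identity valid for all complex connections, reads
$$
2d_\fa^+d_\fa^*u=\Delta_\fa u+\tfrac13Ru+F_\fa^+\star u,
$$
where $\star$ is a fixed pointwise bilinear map. The difference $2d_A^+d_{A'}^*-2d_\fa^+d_\fa^*$ has a first order part which is linear in $(Q,Q')$. Its part of order zero is the sum of a term linear in $\nabla^\fa Q'$ and a term bilinear in $Q$ and $Q'$. By Proposition \ref{prperr}.(i) the family is controlled, with
$$
L^0u=2d_B^+d_{B'}^*u+2Vu-F_B^+\star u.
$$
Now $d_{B'}^*$ is the Hermitian adjoint of $d_B^+$. So, for $\kappa$ small, admissibility gives
$$
{\rm Re}\,(L^0u,u)_{L^2}\geq2\|d_{B'}^*u\|_{L^2}^2+K\int\chi|u|^2.
$$
If $L^0u=0$, then $u$ vanishes on $\{r<3\}$, and hence $d^*u=d_{B'}^*u=0$. A coclosed self-dual form on $S^4$ is harmonic, so it is zero.
\end{proof}


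\subsection{An a priori estimate}

For a section $u$ of class $W^{2,3}$, set
$$
N_\mu(u):=\sup|u|+[\,|\nabla u|^2]_\mu^{1/2},\qquad N(u):=N_1(u).
$$
These are finite because $W^{2,3}\subset W^{1,12}\subset C^0$. By (\ref{equptw}) and Lemma \ref{lemwei},
\begin{equation}\label{equgra}
[\,|\nabla^Au|^2]+[\,|\nabla^{A'}u|^2]\leq C\,N(u)^2.
\end{equation}

\begin{lemma}\label{lemapr}
If $L$ is controlled and $\eps$ is small, then $N(u)\leq C([Lu]+[u])$.
\end{lemma}

\begin{proof}
By density we may assume that $u$ is smooth. Set $q:=(\Delta_{\fa^0}+\mu^2)u$. Since $\fa^0$ is unitary,
$$
(\Delta+\mu^2)|u|^2+2|\nabla u|^2+\mu^2|u|^2=2\,{\rm Re}\,(q,u).
$$
Integrating against $G_\mu(x,\cdot)$ we get, for every $x$,
$$
|u(x)|^2+2\int G_\mu(x,y)|\nabla u(y)|^2dy\leq2\,[q]_\mu\sup|u|.
$$
It follows that $N_\mu(u)\leq4[q]_\mu$.

On each $U_i$, both $\fa$ and $\fa^0$ are radial multiples of $\theta_i$. So $e:=\fa-\fa^0$ satisfies $d_{\fa^0}^*e=0$, and $\Delta_\fa=\Delta_{\fa^0}-2e\cdot\nabla-e\cdot e$. By (\ref{equptw}),
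$$
|Lu-\Delta_{\fa^0}u|\leq(C_0\kappa\gamma+C)|\nabla u|+(C_0\kappa^2\gamma^2+C+C\nu)|u|.
$$
For $\mu$ large and $\eps$ small, Lemma \ref{lemwei} now gives
$$
[Lu-\Delta_{\fa^0}u]_\mu\leq(C_0\kappa+C\mu^{-1}+C\eps)\,N_\mu(u).
$$
We ask that $C_0\kappa\leq1/16$, and fix $\mu$ so large that the factor in parentheses is at most $1/8$ for small $\eps$. Then $N_\mu(u)\leq8[Lu+\mu^2u]_\mu$. As $\mu$ is now fixed, we are done.
\end{proof}


\subsection{Passing to the limit}

In the next statement $\Pi$ is a fixed operator of finite rank on the untwisted bundle, given by a smooth integral kernel; it may be zero. By means of the trivialization away from the centers, it also acts on sections of the twisted bundle, and it takes them to bounded sections.

\begin{proposition}\label{prplim}
Let $L$ be controlled, and assume that $L^0+\Pi$ is injective for every $s\in\Sigma$. Then the following hold:
\begin{itemize}
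\item[(i)] for small $\eps$, the map $L+\Pi:W^{2,3}\to L^3$ is invertible, and
$$
N(u)\leq C\,[(L+\Pi)u];
$$
\item[(ii)] for every smooth section $q$ of the untwisted bundle,
$$
(L+\Pi)^{-1}q\longrightarrow(L^0+\Pi)^{-1}q
$$
in $L^1$ as $\eps\to0$, uniformly in $s$ and in the choice of centers.
\end{itemize}
\end{proposition}

\begin{proof}
Take sequences $\eps_j\to0$ and $s_j\to s_\infty$, and sections $u_j$ such that $N(u_j)$ is bounded and $[(L+\Pi)u_j-q]\to0$. We claim that a subsequence converges, in every $L^p$ with $p<\infty$, to the solution of $(L^0_{s_\infty}+\Pi)u=q$.

The sections $u_j$ are uniformly bounded, and $\partial u_j=\nabla u_j-\fa^0u_j$ is bounded in $L^2$ by Lemma \ref{lemwei}. Finite sets are removable for bounded sections with square integrable derivative, so the $u_j$ are bounded in $W^{1,2}$ as sections of the untwisted bundle. After passing to a subsequence, $u_j\to u$ weakly in $W^{1,2}$ and strongly in every $L^p$ with $p<\infty$. Since $\fa u_j$ is bounded in $L^2$ and tends to zero in $L^1$, we also have $\nabla^\fa u_j\to\partial u$ weakly in $L^2$.

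Let $w$ be the function which equals $1$ outside $\bigcup U_i$ and equals
$$
1-\beta_i\big(1-w_{z_i}(r_i)\big)
$$
on $U_i$. It is uniformly bounded, and $|1-w|+|dw|\leq C\nu$. If $\psi$ is a smooth section of the untwisted bundle, then $w\psi$ is a smooth section of the twisted one, by Lemma \ref{lemone}.(iii). Using $d^*\fa=0$, $\fa\cdot dw=0$ and (\ref{equcas}), we find
$$
\Delta_\fa(w\psi)=w\Delta\psi-2(dw+w\fa)\cdot\partial\psi+\sigma\psi,
$$
where $\sigma$ vanishes outside $\bigcup U_i$ and
$$
\sigma=\Delta w+m(m+2)r_i^{-2}\beta_i^2f_{z_i}^2w\quad\text{on }U_i.
$$
By Lemma \ref{lemone}.(ii), $\sigma=0$ for $r_i\leq r_0\eps/2$. On the rest of $U_i$ we expand in powers of $z_ir_i^{-2}=O(\eps^2)$ and get
$$
\sigma=-\frac m2\,z_i\,\Delta(\beta_ir_i^{-2})+O(\eps^2).
$$
Hence $\sigma=\sum_{\alpha=1}^{12}\rho_\alpha(x)\sigma_\alpha(x/\eps)+O(\eps)$ with smooth periodic functions $\sigma_\alpha$. The integral of $\Delta(\beta r^{-2})$ over $\hh\setminus\{0\}$ is $-4\pi^2$, so each $\sigma_\alpha$ has mean value $2\pi^2m$. Thus $\sigma$ is uniformly bounded and, by (\ref{equrho}), it converges weakly to $mV$.

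Let $\langle\ ,\,\rangle$ be the integral of the invariant bilinear pairing, which is preserved by $\fa$. Then
$$
\langle\Delta_\fa u_j,w\psi\rangle=\langle u_j,\Delta_\fa(w\psi)\rangle\longrightarrow\langle u,\Delta\psi+mV\psi\rangle.
$$
Moreover, $wP\to P^0$ and $wu_j\to u$ strongly in $L^2$, while $\nabla^\fa u_j\to\partial u$ and $Z\to Z^0$ weakly in $L^2$. So
$$
\langle P\cdot\nabla^\fa u_j+Zu_j+\Pi u_j,w\psi\rangle\longrightarrow\langle P^0\cdot\partial u+Z^0u+\Pi u,\psi\rangle.
$$
The sum of the two left hand sides tends to $\langle q,\psi\rangle$. Therefore $(L^0+\Pi)u=q$ weakly, $u$ is smooth by elliptic regularity, and the claim is proved.

Suppose that the estimate in (i) fails. Then there are such sequences with $q=0$ and $N(u_j)=1$. By the claim we may assume $u_j\to0$ in $L^3$, so $[u_j]$ and $[\Pi u_j]$ tend to zero. Lemma \ref{lemapr} then gives $N(u_j)\to0$, a contradiction. So the estimate holds, and $L+\Pi$ is invertible because it has index zero. Finally, (ii) follows from the claim applied to $u_j=(L+\Pi)^{-1}q$ and from the compactness of $\Sigma$.
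\end{proof}


\section{Exact Solutions}
\label{secexa}


\subsection{Correcting the error}

\begin{theorem}\label{thmglu}
For small $\eps$ there are $\fsl(\cale)$-valued $1$-forms $a=a_s$ of class $W^{1,3}$ such that the following hold:
\begin{itemize}
\item[(i)] $F_{A+a}^+=0$;
\item[(ii)] $[\,|a|^2]^{1/2}+[d_A^*a]\leq C\eps$, and $a$ and $d_A^*a$ are continuous in $s$ for these norms;
\item[(iii)] a bundle isomorphism of class $W^{1,12}$ takes $A+a$ to a complex instanton, whose charge is the number of centers.
\end{itemize}
\end{theorem}

\begin{proof}
Set $L:=2d_A^+d_{A'}^*$. We look for $a=d_{A'}^*u$, so that (i) becomes
$$
Lu=-2F_A^+-2(a\wedge a)^+.
$$
By Lemma \ref{lemexa}, Proposition \ref{prplim} applies to $L$ with $\Pi=0$. Define smooth sections by $u_0:=0$ and
$$
a_n:=d_{A'}^*u_n,\qquad u_{n+1}:=-2L^{-1}\big(F_A^++(a_n\wedge a_n)^+\big).
$$
By (\ref{equgra}) and Proposition \ref{prperr},
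\begin{align*}
N(u_{n+1})&\leq C\eps+C\,N(u_n)^2,\\
N(u_{n+1}-u_n)&\leq C\big(N(u_n)+N(u_{n-1})\big)N(u_n-u_{n-1}).
\end{align*}
So for small $\eps$ we have $N(u_n)\leq C\eps$, and the sequence is Cauchy for $N$, uniformly in $s$. Each $u_n$ is continuous in $s$.

Next we bound the second derivatives, allowing constants $C_\eps$ which depend on $\eps$. Apply the Calder\'on-Zygmund estimate in unitary trivializations over two fixed discs covering $S^4$. The connection forms enter only in the lower order terms, which are absorbed by interpolation. Hence
$$
\|\nabla^2u\|_{L^3}\leq C_0\|Lu\|_{L^3}+C_\eps\sup|u|.
$$
On the other hand, integration by parts in $\int|\nabla u|^6$ and H\"older's inequality give
$$
\|\nabla u\|_{L^6}^2\leq C_0\sup|u|\cdot\|\nabla^2u\|_{L^3}.
$$
It follows that $\|\nabla^2u_{n+1}\|_{L^3}\leq C\eps\|\nabla^2u_n\|_{L^3}+C_\eps$. So the $u_n$ are bounded in $W^{2,3}$, uniformly in $n$ and $s$. Their limit $u$ lies in $W^{2,3}$, is continuous in $s$ for $N$, and has $N(u)\leq C\eps$. The form $a:=d_{A'}^*u$ satisfies (i).

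The assertions on $a$ in (ii) follow from (\ref{equgra}). Since $u$ is self-dual, $d_{A'}^*d_{A'}^*u$ is a pointwise contraction of $F_{A'}^+$ with $u$. Also, $(d_A^*-d_{A'}^*)a$ is a pointwise contraction of the bounded form $A-A'$ with $a$. These formulas show that $d_A^*a$ is continuous in $s$ and that
$$
|d_A^*a|\leq C(1+\nu)|u|+C|a|,
$$
which proves (ii).

For (iii), note that $a\in L^{12}$. Let $\omega$ be the connection form of $A+a$ in a smooth local trivialization. After rescaling a small ball in a conformally flat chart to the Euclidean unit ball, $\omega$ is as small in $L^{12}$ as we wish. The map
$$
W_0^{1,12}\times L^{12}\longrightarrow W^{-1,12},\qquad(\xi,\omega)\longmapsto d^*\big(e^{\xi}\omega e^{-\xi}-d(e^\xi)e^{-\xi}\big)
$$
is smooth, and its derivative in $\xi$ at the origin is the isomorphism $-\Delta$. By the implicit function theorem there is a gauge transformation of class $W^{1,12}$ after which $d^*\omega=0$. Together with $d^+\omega=-(\omega\wedge\omega)^+$ this is an elliptic system, so $\omega$ is locally in $W^{1,6}$, and then smooth by bootstrapping. A gauge transformation between two smooth connection forms is smooth. Thus these local gauges define a smooth bundle with a smooth anti-self-dual connection, and this bundle is continuously isomorphic to $\cale$.
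\end{proof}

Before going on, we record a complex version of the approximation results of \cite{T2,D2}.

\begin{corollary}\label{corden}
Let $1\leq p<2$. Every $\fsl(2,\cpx)$-valued $1$-form on $S^4$ of class $L^p$ is a limit in $L^p$ of connection forms of complex instantons, each written in a trivialization of class $W^{1,12}_{\rm loc}$ over the complement of a finite set.
\end{corollary}

\begin{proof}
By density and a conformal dilation, we may assume that the given form $B$ is smooth and supported in $\{r<2\}$. Then $(B,0)$ is $K$-admissible for large $K$, and $|A+a-B|\leq C(\eps+\nu)+|a|$. Now $\|a\|_{L^2}\leq C\eps$, while $\nu$ tends to zero in $L^1$ and is bounded in $L^2$.
\end{proof}


\subsection{The conformal Laplacian of the solution}

\begin{proposition}\label{prpsol}
Assume that $\square_B+V+\Pi$ is injective for every $s\in\Sigma$. Then, for small $\eps$, the following hold:
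\begin{itemize}
\item[(i)] $\square_{A+a}+\Pi:W^{2,3}\to L^3$ is invertible;
\item[(ii)] for every smooth $\cpx^2$-valued function $q$, the section $(\square_{A+a}+\Pi)^{-1}q\in L^1$ is continuous in $s$, and it tends to $(\square_B+V+\Pi)^{-1}q$ as $\eps\to0$, uniformly in $s$ and in the choice of centers;
\item[(iii)] the kernel of $\square_{A+a}$ in $W^{2,3}$ is isomorphic to $\ho^1(E(-2))$, where $E$ is the twistor bundle of the complex instanton in Theorem \ref{thmglu}.
\end{itemize}
\end{proposition}

\begin{proof}
The difference
$$
\square_{A+a}-\square_A=-2a\cdot\nabla^A+d_A^*a-a\cdot a
$$
is a compact operator from $W^{2,3}$ to $L^3$. By (\ref{equgra}) and Theorem \ref{thmglu}.(ii), its norm from $N$ to $[\,\cdot\,]$ is $O(\eps)$, and $\square_{A+a}$ is continuous in $s$ for this operator norm. So (i) and (ii) follow from Proposition \ref{prplim}, applied to $\square_A$, and from the resolvent identity.

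An isomorphism of class $W^{1,12}$ preserves the weak solutions of class $W^{1,12}$. For the smooth connection, such solutions are smooth. For $A+a$, such a solution $u$ has $\Delta_Au\in L^3$, so it lies in $W^{2,3}$. Thus (iii) follows from (\ref{equpen}).
\end{proof}


\section{Instantons Which Are Not of ADHM Type}
\label{secfin}

It remains to find a datum for which $\square_B+V$ has a large kernel, and to show that this kernel persists.


\subsection{A datum with a large kernel}

Let $\calh_l$ be the space of complex spherical harmonics of degree $l$ on $S^2$; its dimension is $2l+1$. Regarding $S^2$ as the quotient of $S^3$ by the circle action $x\mapsto e^{i\phi}x$, we view them as functions of $x/r$.

\begin{proposition}\label{prpker}
For every $l\geq1$ there are $K>0$, a $K$-admissible datum $(B,\tau)$ with $B$ diagonal, and a real function $y(r)$ which is not identically zero on $(0,2)$, such that
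$$
\ker(\square_B+V)=y\,\calh_l\otimes\cpx^2.
$$
\end{proposition}

\begin{proof}
Let $X$ be the vector field generating the circle action. Take a smooth function $\zeta(r)\geq0$, not identically zero and supported in $(1,2)$, and let $\xi$ be the $1$-form dual to $\zeta X$. Then $d^*\xi=0$ and $|\xi|^2$ is radial. For $t\geq0$ set
$$
B:=t\,\xi\otimes{\rm diag}(1,-1),
$$
and take $\tau$ real and radial. Then $\square_B+V$ is the direct sum of the two scalar operators
$$
T\mp2t\zeta X,\qquad\text{where}\quad T:=\Delta+R/6+V-t^2|\xi|^2.
$$
They commute with the circle action. Let $t>0$, and let $u$ be an element of the kernel of one of them with $Xu=inu$ and $n\neq0$. Multiplying the equation by $\bar u$ and integrating, the imaginary part gives $\int\zeta|u|^2=0$. So $u=0$ by unique continuation. Hence both kernels are equal to the kernel of $T$ on invariant functions.

On such functions $T$ splits into real self-adjoint Sturm-Liouville operators $T_j$, for $j\geq0$, acting on the radial coefficient of $\calh_j$. An eigenfunction of $T_j$ is determined up to a scalar by its eigenvalue and by regularity at the origin, where it vanishes to order exactly $2j$. In particular, the eigenvalues of $T_j$ are simple.

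First take $\tau=0$. The curvature of $B$ is linear in $t$. So there is a constant $C_1$ such that, for all $t_1>0$, the datum $(B,0)$ is $K$-admissible for $K:=C_1t_1$ and $0\leq t\leq t_1$. For $t=0$ the operator $T_l$ is positive. For $t=t_1$, evaluate its quadratic form on a fixed function which does not vanish on the support of $\zeta$. The result is at most
$$
C_2+C_3t_1-C_4t_1^2,
$$
with positive constants independent of $t_1$. Fix $t_1$ so large that this is negative. Then the lowest eigenvalue of $T_l$ is zero for some $t\in(0,t_1)$, which we also fix.

Only finitely many $T_j$ have a kernel; let $y_j$ span it. When we vary $\tau$, the zero eigenvalue of $T_j$ becomes a smooth function $e_j(\tau)$, whose differential at $0$ is a positive multiple of $\tau\mapsto\int\tau y_j^2$. No two of the functions $y_j^2$ are proportional on $(0,2)$, because their orders at the origin differ. Thus, in a suitable finite dimensional space of functions $\tau$, the hypersurface $e_l=0$ is transverse at $0$ to each of the other hypersurfaces $e_j=0$. Choose a small $\tau$ on the former and off all the latter. The datum is still admissible, and no nonzero eigenvalue of $T$ has moved to zero. So $T_l$ is now the only $T_j$ with a kernel.
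\end{proof}


\subsection{Transversality}

The first half of the next lemma is the known transversality property of the eigenvalues of the round $2$-sphere; see \cite{Be,CV}.

\begin{lemma}\label{lemsph}
The linear maps
$$
Y\cdot Y'\longmapsto YY',\qquad Y\wedge Y'\longmapsto Y\,dY'-Y'dY
$$
are injective on $S^2\calh_l$ and on $\Lambda^2\calh_l$, respectively.
\end{lemma}

\begin{proof}
We use Dougall's linearization formula \cite[Thm. 6.8.2]{AAR}: for $\lambda>0$, the square of the Gegenbauer polynomial $C_n^\lambda$ is a linear combination of $C_0^\lambda,C_2^\lambda,\dots,C_{2n}^\lambda$ in which all coefficients are positive. The Legendre polynomials satisfy $P_j=C_j^{1/2}$ and $P_j'=C_{j-1}^{3/2}$. If $x_1,x_2,x_3$ are the coordinates on $S^2$, then $P_j(x_3)$, $x_1P_j'(x_3)$ and $x_2P_j'(x_3)$ lie in $\calh_j$.

The image of the first map is invariant under rotations and contains $P_l(x_3)^2$. So it contains $\calh_0\oplus\calh_2\oplus\dots\oplus\calh_{2l}$, whose dimension is $(l+1)(2l+1)=\dim S^2\calh_l$.

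Compose the second map with $d$ and divide by the area form. For $Y=P_l(x_3)$ and $Y'=x_1P_l'(x_3)$ we get $2x_2P_l'(x_3)^2$. So the image of the composition contains $\calh_1\oplus\calh_3\oplus\dots\oplus\calh_{2l-1}$, whose dimension is $l(2l+1)=\dim\Lambda^2\calh_l$.
\end{proof}

Fix a datum as in Proposition \ref{prpker} and set $M:=\ker(\square_B+V)$, so that $\dim M=4l+2$. The pairing
$$
\langle\phi,\psi\rangle=\int\phi\wedge\psi
$$
is skew, and it is nondegenerate on $M$ because $y\calh_l$ has a basis of real functions. From now on, $\Pi$ is the projection onto $M$ along its orthogonal complement for this pairing. We say that an operator $L$ is \emph{symmetric} if $\langle L\phi,\psi\rangle=\langle\phi,L\psi\rangle$. This holds for $\Pi$, for $\square_B+V$, and for the conformal Laplacian of any $SL(2,\cpx)$-connection.

Note that $\square_B+V+\Pi$ is injective. Indeed, if it kills $\phi$, then pairing with $M$ gives $\Pi\phi=0$. So $\phi\in M$, and hence $\phi=\Pi\phi=0$.

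If $L$ is symmetric and $L+\Pi$ is invertible, we define a skew form $\Omega(L)\in\Lambda^2M^*$ by
$$
\Omega(L)(\phi,\psi):=\langle\phi,\psi\rangle-\langle(L+\Pi)^{-1}\phi,\psi\rangle.
$$
Its radical consists of the $\phi\in M$ with $\Pi(L+\Pi)^{-1}\phi=\phi$. So $(L+\Pi)^{-1}$ and $\Pi$ are mutually inverse isomorphisms between this radical and $\ker L$. In particular,
\begin{equation}\label{equrad}
\dim\ker L={\rm corank}\,\Omega(L).
\end{equation}

\begin{proposition}\label{prptra}
There is an affine family $(B_s,\tau_s)$ of $K$-admissible data, with $s$ in a closed ball $\Sigma$ about the origin of a complex vector space, such that $(B_0,\tau_0)=(B,\tau)$, each $\square_{B_s}+V_s+\Pi$ is injective, and
$$
s\longmapsto\Omega(\square_{B_s}+V_s)
$$
is a diffeomorphism of $\Sigma$ onto a neighborhood of $0$ in $\Lambda^2M^*$.
\end{proposition}

\begin{proof}
Admissibility and injectivity are open conditions, and $\Omega$ vanishes at the given datum. By the inverse function theorem, it suffices to show that the derivative of $\Omega$ is surjective, for variations $\dot B$ and $\dot V=24\pi^2\dot\tau$ supported in $\{r<2\}$.

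At the given datum $(L+\Pi)^{-1}$ is the identity on $M$, so $\dot\Omega(\phi,\psi)=\langle\dot L\phi,\psi\rangle$. That is,
$$
\dot\Omega(\phi,\psi)=\int\Big(\dot V\phi\wedge\psi+\sum_k\big(\dot B_k\phi\wedge\nabla_k^B\psi+\nabla_k^B\phi\wedge\dot B_k\psi\big)\Big).
$$
Take $\phi=yY\otimes e$ and $\psi=yY'\otimes e'$, with $Y,Y'\in\calh_l$ and $e,e'\in\cpx^2$. As $B$ and $\dot B$ are traceless, the integrand is
$$
y^2\Big(\dot V-\sum_k\tr(\dot B_kB_k)\Big)YY'\,(e\wedge e')+y^2\sum_k(Y\partial_kY'-Y'\partial_kY)\,(\dot B_ke\wedge e').
$$
The form $\dot B$ and the function $\dot V-\sum\tr(\dot B_kB_k)$ can be chosen independently. The pairing $De\wedge e'$ runs through all symmetric forms on $\cpx^2$ as $D$ runs through $\fsl(2,\cpx)$. Now
$$
\Lambda^2M=\big(S^2\calh_l\otimes\Lambda^2\cpx^2\big)\oplus\big(\Lambda^2\calh_l\otimes S^2\cpx^2\big),
$$
and Lemma \ref{lemsph} shows that no nonzero element of this space is annihilated by all the forms $\dot\Omega$. So they span $\Lambda^2M^*$.
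\end{proof}


\subsection{The main theorem}

We can now put the pieces together.

\begin{theorem}\label{thmmain}
For every integer $k\geq0$ there is $c(k)$ such that the following equivalent statements hold for all $c\geq c(k)$:
\begin{itemize}
\item[(i)] there is a smooth anti-self-dual $SL(2,\cpx)$-connection of charge $c$ on $S^4$ whose conformal Laplacian has a kernel of dimension $2k$;
\item[(ii)] there is a stable rank $2$ bundle $E$ on $\p3$, with $c_1(E)=0$ and $c_2(E)=c$, which is trivial on every twistor line and has $h^1(E(-2))=2k$.
\end{itemize}
For $k\geq1$, such a bundle is not the cohomology of a monad \emph{(\ref{equmon})}. No complex instanton of positive charge has $h^1(E(-2))$ odd.
\end{theorem}

\begin{proof}
The equivalence and the last assertion follow from (\ref{equpen}) and Proposition \ref{prppar}. After twisting by $\oh_{\p3}(-2)$, the three terms of (\ref{equmon}) have no cohomology, so the cohomology of such a monad satisfies (\ref{equvan}). It remains to prove (ii).

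Choose $l\geq1$ with $4l+2\geq2k$, and take the family of Proposition \ref{prptra}. Let $v_0$ be the volume of $\{r<3\}$. As $\eps\to0$, the number of centers of types $1,\dots,12$ is $(12v_0+o(1))\eps^{-4}$, and there are $(v_0+o(1))\eps^{-4}$ points available as centers of type $0$. Given a large integer $c$, define $\eps$ by
$$
c=\tfrac{25}2\,v_0\,\eps^{-4}.
$$
We can then choose the centers of type $0$ so that there are exactly $c$ centers. Theorem \ref{thmglu} gives complex instantons $A_s+a_s$ of charge $c$, for $s\in\Sigma$; let $E_s$ be their twistor bundles.

By Proposition \ref{prpsol}, the map
$$
\Sigma\longrightarrow\Lambda^2M^*,\qquad s\longmapsto\Omega(\square_{A_s+a_s})
$$
is well defined and continuous, and as $c\to\infty$ it converges uniformly to the diffeomorphism of Proposition \ref{prptra}. By the homotopy invariance of the Brouwer degree, its image contains a neighborhood of $0$ for all large $c$. Every such neighborhood contains a form of corank $2k$, because $\dim M=4l+2$ is even and at least $2k$. If $s$ is mapped to such a form, then (\ref{equrad}) and Proposition \ref{prpsol}.(iii) give $h^1(E_s(-2))=2k$, and we are done.
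\end{proof}

Adding trivial summands, we get the following.

\begin{corollary}
In every rank at least $2$ and every sufficiently large charge, there are bundles on $\p3$, trivial on all twistor lines and framed along one of them, which do not arise from any solution of the ADHM equation over $\p3$.
\end{corollary}

\begin{remark}\rm
The examples are deformations of real instantons. Indeed, $B_0$ is diagonal, so for $\Sigma$ small enough the data $(tB_s,t\tau_s)$ are $K$-admissible for all $t\in[0,1]$. Apply Theorem \ref{thmglu} to this larger family. The corrections $a$ are continuous in $L^2$ and bounded in $L^{12}$, so they are continuous in $L^8$. For $t=0$, the connections $A$ and $A'$ and all the iterates are $\fsu(2)$-valued. Hence each example is joined to an $SU(2)$-instanton by a path of complex instantons which is continuous in $L^8$.
\end{remark}

We do not know the least charge for which (\ref{equvan}) fails, nor whether the twistor bundle of a complex instanton can have $\ho^1(E(-3))\neq0$.


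\end{document}
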